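\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{Signed Transversals and an Asymptotic Form of Ryser's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    A \textit{$k$-weight} of a Latin square is an assignment of integers to its cells that sums to $k$ on every row, column, and symbol, so a transversal is a $1$-weight with no negative values. We prove that if a $3$-partite $3$-uniform hypergraph has parts of the same odd size and every link has a perfect matching, then every integer weighting of its edges gives integer weight to some fractional perfect matching. Using this result, we prove that every Latin square of odd order $n$ has a $1$-weight whose negative values have total size $o(n)$, which is an asymptotic form of Ryser's conjecture. We also prove the corresponding form of Rodney's duplex conjecture, for all orders.
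\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \textit{Latin square of order $n$} is an $n\times n$ grid filled with $n$ symbols, none of which is repeated in a row or column. We call the filled cells \textit{entries}, and we call the rows, columns, and symbols \textit{lines}. A \textit{partial transversal} is a set of entries meeting every line at most once, and it is a \textit{transversal} if it meets every line exactly once. Euler knew that the addition table of $\ZZ_n$ has no transversal when $n$ is even. In 1967, Ryser \cite{R67} conjectured that every Latin square of odd order has one, and this remains the central open problem of the subject \cite{M24, W11}.

One approach to the conjecture is to look for large partial transversals. Keevash, Pokrovskiy, Sudakov, and Yepremyan \cite{KPSY22} found partial transversals with $n-O(\log n/\log\log n)$ entries, and Montgomery \cite{M23} reached $n-1$ entries for all large $n$. These theorems hold for both parities, so they do not explain what odd order contributes.

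Another approach is to count. The maximum number of transversals is $((1+o(1))n/e^2)^n$, by results of Taranenko \cite{T15} and of Glebov and Luria \cite{GL16}, and Kwan \cite{K20} showed that the same formula holds for almost all Latin squares. Let $t(n)$ be the minimum number of transversals. Building on a construction of Egan and Wanless \cite{EW12}, Dai, Divoux, and Kelly \cite{DDK25} showed that $t(n)$ is exponentially smaller than the maximum when $n$ is an odd multiple of $3$, and Luria \cite{L26} improved their bound to $((1+o(1))2n/(3e^2))^n$. Dai, Divoux, and Kelly also conjectured that $t(n)\ge (n/C)^n$ for some constant $C$ and all large odd $n$.

These examples show that the arithmetic obstruction behind Euler's observation does not disappear in odd order. Luria's square of order $3q$ contains a $q\times q$ block in which every transversal must have a multiple of $q$ entries. The only such multiples available are the two extreme values $0$ and $q$, so the obstruction falls just short of excluding all transversals. Anyone hoping to prove Ryser's conjecture, or a lower bound on $t(n)$, has to show that no Latin square of odd order does better.

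A natural setting for this question was introduced by Pula \cite{P11}. A \textit{$k$-weight} of a Latin square is an integer-valued function on its entries whose sum on every line is $k$. Its \textit{negative weight} is the sum of the absolute values of its negative values, so Ryser's conjecture asks for a $1$-weight of negative weight zero. Congruences like the one above hold for all $1$-weights. Thus the table of $\ZZ_n$ has no $1$-weight when $n$ is even, and in Luria's square an evenly spread partial transversal, which has about $q/3$ entries in the special block, cannot be turned into a $1$-weight by $o(n)$ changes. Pula proved that every Latin square of odd order has a $1$-weight, by a construction with negative weight about $3n^2/2$.

In this paper, we reduce the negative weight to $o(n)$.

\begin{thm}\label{thm:transversals}
    For every $\eps>0$ and all sufficiently large odd $n$, every Latin square of order $n$ has a $1$-weight $w$ and a partial transversal $T$ such that
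    \[
        \sum_e|w(e)-1_T(e)|\le \eps n.
    \]
    In particular, it has a $1$-weight of negative weight at most $\eps n$.
\end{thm}

Theorem \ref{thm:transversals} does not prove Ryser's conjecture or the conjecture of Dai, Divoux, and Kelly, and both remain open. It shows that no Latin square of odd order fails to have a transversal by a linear margin. What remains for Ryser's conjecture is to remove the last $o(n)$ negative entries, which is the kind of task usually handled by absorption. Our proof uses an arithmetic removal lemma, so the rate in the term $o(n)$ is very slow.

We derive Theorem \ref{thm:transversals} from an exact result about hypergraphs, valid for every odd $n$. A \textit{fractional perfect matching} is a nonnegative function on the edges whose sum at every vertex is $1$. In a $3$-partite $3$-uniform hypergraph, the \textit{link} of a vertex $v$ is the bipartite graph between the other two parts formed by the pairs that make an edge with $v$. A Latin square is such a hypergraph, with its lines as vertices and its entries as edges, and each of its links is a perfect matching.

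\begin{thm}\label{thm:main}
    Let $n$ be odd, and let $\mc H$ be a $3$-partite $3$-uniform hypergraph with parts of size $n$ in which the link of every vertex has a perfect matching. For every function $\phi:E(\mc H)\to\ZZ$, there is a fractional perfect matching $x$ of $\mc H$ such that
    \[
        \sum_{e\in E(\mc H)}\phi(e)x(e)\in\ZZ.
    \]
\end{thm}

Theorem \ref{thm:main} closes off the standard route to a counterexample. This route is the \textit{$\Delta$-lemma} of Evans \cite{E06} and of Wanless and Webb \cite{WW06}, which is the usual way to construct Latin squares with no transversals or with restricted ones \cite{CW17, EW12, GW24}. One labels the lines by real numbers and gives each entry a value $\Delta(e)$ congruent modulo $1$ to the sum of its three labels. The total of $\Delta$ on a transversal is then congruent to the sum of all the labels, and one tries to rule this out by bounding the total from above and below. By Theorem \ref{thm:main}, in odd order some fractional perfect matching satisfies the congruence. Hence no bounds that are valid for fractional perfect matchings, such as the usual row-by-row estimates, can ever succeed.

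Theorem \ref{thm:main} is tight in two ways. It fails for every even $n$: in the table of $\ZZ_n$, if $\phi(e)\in\{0,1\}$ is the carry in the addition that defines $e$, then every fractional perfect matching has weight $(n-1)/2$. Also, the integer cannot always be found in the interior of the interval of possible weights, since for the table of $\ZZ_3$ and the indicator function of one entry this interval is $[0,1]$. The second example is the source of Luria's squares. Indeed, given a Latin square $Q$ of odd order, a function $\phi$, and an odd integer $m$, replace each line $v$ by lines $(v,\alpha)$ with $\alpha\in\ZZ_m$, and replace each entry $e$ by the triples whose second coordinates sum to $\phi(e)$ modulo $m$. A transversal of the new square projects to $m$ times a fractional perfect matching of $Q$ of integer weight. So if Theorem \ref{thm:main} failed for a single Latin square, then Ryser's conjecture would fail for infinitely many orders, and letting $m\to\infty$ shows that Theorem \ref{thm:transversals} would fail too.

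Our methods also apply to duplexes. A \textit{duplex} is a set of entries meeting every line exactly twice, and Rodney conjectured that every Latin square has one (see \cite{W11}). Pula \cite{P11} constructed in every Latin square a $2$-weight of negative weight at most $n$.

\begin{thm}\label{thm:duplex}
    For every $\eps>0$ and all sufficiently large $n$, every Latin square of order $n$ has a $2$-weight $w$ and a union $T$ of two disjoint partial transversals such that $\sum_e|w(e)-1_T(e)|\le\eps n$.
\end{thm}

In Section \ref{sec:det}, we use determinants in characteristic $2$ to find transversals of $\ZZ_n$ that avoid a large rectangle, and we state the other tools we need. Section \ref{sec:proofmain} proves Theorem \ref{thm:main} by comparing $\mc H$ with the table of $\ZZ_n$. In Section \ref{sec:app}, we show that in any Latin square a single integer function $\phi$ accounts for every obstruction of linear size, and we prove Theorems \ref{thm:transversals} and \ref{thm:duplex}.

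\section{The Determinant Method}\label{sec:det}

Over a field of characteristic $2$ the determinant equals the permanent, so determinants can count matchings modulo $2$. Dasgupta, K\'arolyi, Serra, and Szegedy \cite{DKSS01} brought this idea to transversals of odd cyclic groups, and Arsovski \cite{A11} used it to prove Snevily's conjecture. In a recent related parity argument, Yip, Yoo, and Yu \cite{YYY26} show that the number of orthomorphisms of an abelian group of odd order that preserve a given subset is odd. We give complete proofs of the statements we need.

Let $n$ be odd, and let $\FF$ be a field of characteristic $2$ containing a primitive $n$th root of unity $\omega$. For sets $A,T\subseteq\ZZ_n$ of the same size, write $[A,T]=\det(\omega^{at})_{a\in A,\,t\in T}$. For sets $A,B,S\subseteq\ZZ_n$ of the same size, let $N(A,B,S)$ be the number of pairs of bijections $f:A\to B$ and $g:A\to S$ with $a+f(a)+g(a)=0$ for all $a\in A$.

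\begin{lemma}[Complementation]\label{lem:complement}
    In $\FF$ we have
    \[
        N(A,B,S)=\sum_{|T|=|A|}[A,T][B,T][S,T]=N(A^c,B^c,S^c).
    \]
\end{lemma}
\begin{proof}
    Since $n=1$ in $\FF$, the sum $\sum_t\omega^{tz}$ is $1$ if $z=0$ and $0$ otherwise. Therefore
    \[
        N(A,B,S)=\sum_{\tau:A\to\ZZ_n}\ \sum_{f,g}\ \prod_{a\in A}\omega^{\tau(a)(a+f(a)+g(a))},
    \]
    where $f$ and $g$ range over all bijections. If $\tau$ is not injective, the sum over $f$ is a determinant with two equal rows and vanishes. The injective $\tau$ with image $T$ contribute $[A,T][B,T][S,T]$. This proves the first equality.

    The matrix $\Omega=(\omega^{at})_{a,t\in\ZZ_n}$ has inverse $(\omega^{-at})$. Its square is a permutation matrix, so $\det\Omega=1$. Jacobi's formula for complementary minors now gives $[A^c,T^c]=[A,-T]$, and likewise for $B$ and $S$. Summing over $T$ gives the second equality.
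\end{proof}

The next lemma is the key step in Arsovski's proof; see also Harcos, K\'arolyi, and K\'os \cite{HKK10}.

\begin{lemma}[Common Minor]\label{lem:minor}
    If $|A|=|B|$, then $[A,T][B,T]\ne0$ for some $T$.
\end{lemma}
\begin{proof}
    Let $x_z$, for $z\in\ZZ_n$, be indeterminates. We first show by induction on $|A|$ that the polynomial $\det(x_{a+b})_{a\in A,\,b\in B}$ is nonzero. Choose $z\in A+B$. The pairs $(a,b)$ with $a+b=z$ form a matching, say of size $m\ge1$. The coefficient of $x_z^m$ is the corresponding determinant for the unmatched elements of $A$ and $B$, which is nonzero by induction.

    The substitution $x_z=\sum_ty_t\omega^{tz}$ is invertible, and by the Cauchy-Binet formula it turns this polynomial into $\sum_T[A,T][B,T]\prod_{t\in T}y_t$. Hence some coefficient is nonzero.
\end{proof}

\begin{lemma}[Avoiding a Rectangle]\label{lem:rectangle}
    Let $n$ be odd, let $d\in\ZZ$, and let $A_1,A_2\subseteq\ZZ_n$ each have more than $n/2$ elements. There are $n$ triples of integers $(i_1,i_2,i_3)$ with $i_1+i_2+i_3=d$ such that each of the three coordinates runs through all residues modulo $n$, and every triple has $i_1\in A_1$ or $i_2\in A_2$ modulo $n$.
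\end{lemma}
\begin{proof}
    Let $A=A_1^c$, and choose $B\subseteq A_2$ with $|B|=|A|$. The matrix $([S,T])_{|S|=|T|=|A|}$ is an exterior power of $\Omega$, so it is invertible. By Lemmas \ref{lem:complement} and \ref{lem:minor}, there is a set $S$ for which $N(A,B,S)$ is odd, and then $N(A^c,B^c,S^c)$ is odd as well. Taking one solution of each kind gives $n$ triples in $\ZZ_n^3$ with sum zero, using every residue once in each coordinate, in which $i_1\in A$ implies $i_2\in B$. Add $d$ to the third coordinates and choose integer representatives with sum $d$.
\end{proof}

In Section \ref{sec:app} we also use three known results. They are Green's removal lemma \cite{G05}, a special case of a theorem of Ehard, Glock, and Joos \cite[Theorem 1.2]{EGJ20}, and Banaszczyk's transference theorem \cite{B93}.

\begin{lemma}[Removal]\label{lem:removal}
    For every $c>0$ there is $c'>0$ such that the following holds for all $n$, all $d\in\ZZ_n$, and all $A_1,A_2,A_3\subseteq\ZZ_n$. If the equation $i_1+i_2+i_3=d$ has at least $cn$ solutions in $A_1\times A_2\times A_3$, no two of which agree in any coordinate, then it has at least $c'n^2$ solutions in $A_1\times A_2\times A_3$.
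\end{lemma}

\begin{lemma}[Nibble]\label{lem:nibble}
    Let $D\to\infty$, and let $\mc G$ be a $3$-uniform hypergraph with $\Theta(D^2)$ edges and maximum degree at most $D$, in which two vertices lie in at most one edge. Let $\omega_1,\omega_2$ be functions on $E(\mc G)$ whose values lie between two positive constants. Then $\mc G$ has a matching $T$ with $\omega_i(T)=(1+o(1))\omega_i(E(\mc G))/D$ for $i=1,2$.
\end{lemma}

\begin{lemma}[Transference]\label{lem:transference}
    Let $\Lambda$ be a lattice spanning a Euclidean space $U$ of dimension $m\ge1$, and let $\mu=\max_{y\in U}\dist(y,\Lambda)$ be its covering radius. There is a linear functional $\xi:U\to\RR$ with $\xi(\Lambda)=\ZZ$ and norm at most $m/(2\mu)$.
\end{lemma}

\section{Proof of the main theorem}\label{sec:proofmain}

We now prove Theorem \ref{thm:main}. The function $\phi$ defines an infinite periodic cover of $\mc H$, and a solution of the dual linear program puts each part of this cover in a linear order. Numbering the parts in these orders lets us compare the cover with the addition table of $\ZZ$. The perfect matching in the link of a vertex has an integer average displacement relative to this table, which does not depend on the orders. We will show that a median of these displacements is the weight of a fractional perfect matching.

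Let $V_1,V_2,V_3$ be the parts of $\mc H$, and let $V$ be their union. For each $v\in V$, fix a set $M_v$ of $n$ edges that contain $v$ and cover the other two parts. For a function $b$ and a set $X$, we write $b(X)$ for the sum of $b$ over $X$.

\begin{define}
    Let $b:V\to\RR$.
    \begin{itemize}
        \item A \textit{lift} of a vertex $v$ is a pair $(v,\alpha)$ with $\alpha\in\ZZ$. A \textit{lift} of an edge $e=\{v_1,v_2,v_3\}$ is a triple of lifts $(v_t,\alpha_t)$ with $\alpha_1+\alpha_2+\alpha_3=\phi(e)$.
        \item A \textit{ranking} of $V_t$ is a bijection $\rk:V_t\times\ZZ\to\ZZ$ such that $\rk(v,\alpha)=\rk(v,0)+n\alpha$ and $\sum_{v\in V_t}\rk(v,0)=0$.
        \item The \textit{$b$-height} of $(v,\alpha)$ is $\alpha-b(v)$, and the $b$-height of a triple of lifts is the sum of their $b$-heights. A \textit{$b$-ranking} is a ranking in which the $b$-height is a nondecreasing function of the rank.
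    \end{itemize}
\end{define}

Every lift of an edge $e$ has $b$-height $\phi(e)-b(e)$. To see that $b$-rankings exist, number the $n$ lifts with $b$-height in $[0,1)$ from $1$ to $n$ in order of height, and extend periodically. Then $\sum_v\rk(v,0)\equiv n(n+1)/2\equiv0\pmod n$, since $n$ is odd, so we can shift all ranks by an integer to make this sum zero.

Let $b^*(v)=\phi(M_v)/n$, and fix a $b^*$-ranking of each part. If $(v,\alpha)$ has rank $i$ in this ranking of $V_t$, put
\[
    F_t(i)=n\alpha-\phi(M_v)\qquad\text{and}\qquad\rho_t(i)=i-F_t(i).
\]
Then $F_t$ is nondecreasing, and $\rho_t$ is integer-valued with period $n$. Since $n$ is odd, the values of $\rho_t$ over a period have a unique median. Let $d=d(\phi)$ be the median of these three medians. Call a triple of integers $(i_1,i_2,i_3)$ \textit{good} if $i_1+i_2+i_3=d$ and $\rho_t(i_t)\le d$ for some $t$.

The map $(v,\alpha)\mapsto(v,-\alpha)$, together with negation of all ranks, carries this construction for $\phi$ to the construction for $-\phi$. It replaces $\rho_t(i)$ by $-\rho_t(-i)$, so $d(-\phi)=-d(\phi)$.

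The following lemma says that every good triple lies above an edge, however the parts are ranked.

\begin{lemma}\label{lem:dominate}
    Fix any rankings of $V_1,V_2,V_3$. If $(i_1,i_2,i_3)$ is good, then some lift of an edge has ranks $(i_1',i_2',i_3')$ with $i_t'\le i_t$ for all $t$.
\end{lemma}
\begin{proof}
    By symmetry, assume $\rho_1(i_1)\le d$, which means that $F_1(i_1)+i_2+i_3\ge0$.

    For $v\in V_1$, let $\alpha_v$ be the largest $\alpha$ with $\rk(v,\alpha)\le i_1$. The lifts $(v,\alpha_v)$ have ranks $i_1-n+1,\dots,i_1$, so $\sum_v\alpha_v=i_1-(n-1)/2$. Define $\alpha_v^*$ in the same way, using the $b^*$-ranking and $i_1-1$ in place of $i_1$. Then $\sum_v\alpha_v^*=\sum_v\alpha_v-1$, so $\alpha_v>\alpha_v^*$ for some $v$. The lift $(v,\alpha_v)$ has rank at most $i_1$ in the given ranking and at least $i_1$ in the $b^*$-ranking. Hence
    \begin{equation}\label{eq:flux}
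        \phi(M_v)-n\alpha_v\le-F_1(i_1)\le i_2+i_3.
    \end{equation}

    For each $e\in M_v$, take the unique lift of $e$ that contains $(v,\alpha_v)$ and whose vertex over $V_2$ has rank $j_e\in(i_2-n,i_2]$. Let $k_e$ be the rank of its vertex over $V_3$. The edges of $M_v$ cover each vertex of $V_2\cup V_3$ once, so the definition of a ranking gives
    \[
        \sum_{e\in M_v}(j_e+k_e)=n\sum_{e\in M_v}(\phi(e)-\alpha_v)=n(\phi(M_v)-n\alpha_v).
    \]
    The $j_e$ are distinct and have average $i_2-(n-1)/2$. The $k_e$ are also distinct, so if they all exceeded $i_3$, their average would be at least $i_3+(n+1)/2$. This would give $\phi(M_v)-n\alpha_v\ge i_2+i_3+1$, contradicting \eqref{eq:flux}. Thus $k_e\le i_3$ for some $e$, as required.
\end{proof}

Once rankings are fixed, we identify a triple of integers with the triple of lifts having those ranks. The choice of $d$ ensures that the good triples contain a transversal of the cyclic table.

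\begin{lemma}\label{lem:family}
    There is a family $\mc T$ of $n$ good triples in which each coordinate runs through all residues modulo $n$. For any rankings and any $b:V\to\RR$, the $b$-heights of the triples in $\mc T$ sum to $d-b(V)$.
\end{lemma}
\begin{proof}
    At least two of the three medians are at most $d$. For these two values of $t$, the set $\{i\in\ZZ_n:\rho_t(i)\le d\}$ has more than $n/2$ elements, so Lemma \ref{lem:rectangle} gives $\mc T$. The triples in $\mc T$ contain exactly one lift $(v,\alpha_v)$ of each vertex $v$. Summing the ranks gives $nd=n\sum_{v\in V}\alpha_v$, so the heights sum to $\sum_v\alpha_v-b(V)=d-b(V)$.
\end{proof}

With these two lemmas, the theorem follows from linear programming duality.

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Write $\phi(x)=\sum_e\phi(e)x(e)$. Giving weight $1/n$ to each edge of $\bigcup_{v\in V_1}M_v$ yields a fractional perfect matching, so by duality
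    \[
        \min_x\phi(x)=\max\{b(V): b(e)\le\phi(e)\text{ for all }e\in E(\mc H)\},
    \]
    where $x$ ranges over the fractional perfect matchings. Let $b$ attain the maximum, and fix $b$-rankings of the three parts. Every lift of an edge has nonnegative $b$-height. Heights are nondecreasing in the ranks, so by Lemma \ref{lem:dominate} every good triple has nonnegative $b$-height. Lemma \ref{lem:family} now gives $d-b(V)\ge0$, and therefore $\min_x\phi(x)\le d$.

    The same argument for $-\phi$ gives $\max_x\phi(x)\ge d$. By convexity, some fractional perfect matching satisfies $\phi(x)=d$.
\end{proof}

\section{Applications}\label{sec:app}

Here we prove Theorems \ref{thm:transversals} and \ref{thm:duplex}. Both proofs start from almost perfect matchings and repair them with a few signed entries, and the steps they share are collected in three lemmas.

Let $L$ be the set of entries of a Latin square of order $n$, and let $V_1,V_2,V_3$ be its rows, columns, and symbols. We identify entries and lines with unit vectors in $\RR^L$ and $\RR^V$, and sets with their indicator vectors. We write $|\cdot|$ for the $\ell_1$ norm and $\|\cdot\|$ for the Euclidean norm. For $w\in\RR^L$, let $\partial w\in\RR^V$ be its vector of line sums. The orthogonal projection $\Pi$ onto $\ker\partial$ is given by
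\[
    (\Pi w)(e)=w(e)-\frac1n\sum_{v\in e}\partial w(v)+\frac2{n^2}w(L).
\]
In particular, $|\Pi e|\le6$ for every entry $e$, and $|w-\Pi w|\le2|\partial w|$ for every $w$.

For $\phi\in\ZZ^L$, define
\[
    \psi=\Pi\phi,\qquad\eta=\max_e|\psi(e)|,\qquad\theta=\frac{\phi(L)}n,\qquad b_0(v)=\frac{\partial\phi(v)-2\theta/3}n.
\]
We regard $\phi$ and $\psi$ as linear functionals on $\RR^L$, so that $\psi(w)=\phi(\Pi w)$. The function $\psi$ has mean zero on every line, and
\begin{equation}\label{eq:psi}
    \psi(e)=\phi(e)-b_0(e),\qquad b_0(V)=\theta,\qquad n\psi(e)\in2\theta+\ZZ.
\end{equation}
It follows that $\psi(w)=\phi(w)-k\theta$ whenever all line sums of $w$ equal $k$. Also, if $\eta\ne0$, then $\psi$ is not constant, and so $\eta\ge1/(2n)$.

A \textit{hole} is a vector $c-c'$, where $c$ and $c'$ are columns, possibly equal. The first lemma compresses any defect to a hole, in the spirit of Montgomery's addition structure \cite{M23}, and then moves the hole.

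\begin{lemma}\label{lem:holes}
    Let $c_0$ be a column.
    \begin{enumerate}
        \item[(i)] If $g\in\ZZ^V$ has the same sum on $V_1$, $V_2$, and $V_3$, then there is $w\in\ZZ^L$ with $|w|\le15|g|$ such that $g+\partial w=c-c_0$ for some column $c$.
        \item[(ii)] If $\phi\in\ZZ^L$ has $\eta>0$, $g$ is a hole, and $\tau\in\RR$, then there is $w\in\ZZ^L$ with $|w|\le20|\tau|/\eta$ such that $g+\partial w$ is a hole and $|\psi(w)-\tau|\le20\eta$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Given columns $c_1,c_2,c_3$ and a row $r$, let $e_1$ be the entry in row $r$ and column $c_1$. Let $e_2$ be the entry of column $c_2$ with the symbol of $e_1$, let $e_3$ be the entry of column $c_3$ in the row of $e_2$, and let $e_4$ be the entry of row $r$ with the symbol of $e_3$. If $c_4$ is the column of $e_4$ and $q=e_1-e_2+e_3-e_4$, then
    \[
        (c_1-c_2)-\partial q=c_4-c_3.
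    \]
    Suppose that $r$ and $c_3$ are independent and uniformly random. Then $e_1$ and $e_2$ are uniform in their columns and, given $r$, the entries $e_3$ and $e_4$ are uniform in their rows. Hence $\psi(q)$ has mean zero.

    Given holes $g$ and $g'$, apply this construction to $g$ and to $-g'$ with the same random $r$ and $c_3$, obtaining $q$ and $q'$. Then $g+g'+\partial(q'-q)$ is a hole and $\psi(q'-q)$ has mean zero. So we can \textit{merge} two holes into one by adding $\partial w$ for some $w\in\ZZ^L$ with $|w|\le8$, and we may require either $\psi(w)\ge0$ or $\psi(w)\le0$.

    For (i), assume $g\ne0$. Subtract a multiple of $\partial e$ for one entry $e$ so that the three sums become zero. This uses at most $|g|/3$ entries and leaves a vector of norm at most $2|g|$. Cancel its rows using entries with one fixed symbol, and then cancel its symbols using entries in one fixed row. This uses at most $2|g|$ entries and leaves a sum of at most $|g|$ holes. Merge these holes, and use four more entries to make $c_0$ the negative column. In total we have used at most $15|g|$ entries.

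    For (ii), choose an entry $e$ with $|\psi(e)|=\eta$. Let $f_1$ be a random entry in the row of $e$, let $f_2$ be an independent random entry with the symbol of $e$, and let $f_3$ be the entry with the row of $f_2$ and the symbol of $f_1$. Then $f_3$ is uniform in $L$, so $\psi(e-f_1-f_2+f_3)$ has mean $\psi(e)$. Moreover, $\partial(e-f_1-f_2+f_3)$ is a sum of two holes. After fixing an outcome, possibly changing its sign, and merging, we obtain $w^*\in\ZZ^L$ such that $|w^*|\le12$, $\partial w^*$ is a hole, and $\psi(w^*)\ge\eta$. Adding $\pm w^*$ and merging therefore turns any hole into another one, uses at most $20$ entries, and changes $\psi$ by an amount between $\eta$ and $20\eta$ in whichever direction we choose. Repeat until the total change is within $20\eta$ of $\tau$.
\end{proof}

The second lemma shows that one integer function detects which holes are expensive to close. The reason is that there are essentially only $n$ different holes, which leaves room for at most one direction much longer than $\sqrt n$.

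\begin{lemma}\label{lem:onefunction}
    For sufficiently large $n$, there is $\phi\in\ZZ^L$ with the following property. If $u\in\ZZ^L$, $\partial u$ is a hole, and $\dist(\psi(u),\ZZ)\le20\eta$, then $\partial u=\partial w$ for some $w\in\ZZ^L$ with $|w|\le n^{2/3}$.
\end{lemma}
\begin{proof}
    We first express every line in terms of $O(\log n)$ lines, by the doubling argument of Erd\H{o}s and R\'enyi \cite{ER65}. Fix a row $r_0$, a column $c_0$, and a symbol $s_0$. For a row $r$ and a column $c$, let $\tau_r(c)$ be the column in which row $r$ contains the symbol of the cell $(r_0,c)$. Then $\tau_r(c)+r-c-r_0$ is the image under $\partial$ of a difference of two entries. Each $\tau_r$ is a permutation of the columns, and $\tau_r(c)$ is uniform when $r$ is. So if a set $Z$ misses a proportion $\zeta$ of the columns, then for some $r$ the set $Z\cup\tau_r(Z)$ misses a proportion at most $\zeta^2$. Starting from $\{c_0\}$, we reach every column in $\lceil2\log_2n\rceil$ such steps. Let $B$ consist of $r_0$, $c_0$, $s_0$, and the rows used in these steps. Each row lies in an entry with symbol $s_0$, and each symbol lies in an entry of row $r_0$. Hence there is a homomorphism $p:\ZZ^V\to\ZZ^L$, with $|p(v)|=O(\log n)$ for all $v$ and $p(v)=0$ for $v\in B$, such that $\pi=\mathrm{id}-\partial p$ maps $\ZZ^V$ into $\ZZ^B$. Note that $\pi$ is the identity on $\ZZ^B$.

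    Next we reduce the number of entries. The vectors $\pi\partial e\in\ZZ^B$ have norm $O(\log n)$. Choose a maximal list of entries $f_1,\dots,f_m$ such that the $2^m$ subset sums of the vectors $\pi\partial f_i$ are distinct. Then $2^m\le(O(m\log n))^{|B|}$, so $m\le\log^2n$. By maximality, every entry $e$ has a vector $\kappa(e)\in\{-1,0,1\}^m$ with $\pi\partial e=\sum_i\kappa(e)_i\,\pi\partial f_i$. Extend $\kappa$ linearly, and define $\sigma(z)=\sum_iz_i(f_i-p\partial f_i)$ for $z\in\RR^m$. Then
    \begin{equation}\label{eq:maps}
        \partial\sigma\kappa=\pi\partial,\qquad\pi\partial\sigma=\partial\sigma,\qquad\|\kappa w\|\le\sqrt m\,|w|,\qquad|\sigma z|=O(\log^2n)\|z\|.
    \end{equation}
    Let $U=\ker(\partial\sigma)\subseteq\RR^m$ and $\Lambda=U\cap\ZZ^m$. The lattice $\Lambda$ spans $U$, and $\kappa$ maps $\ker\partial$ into $U$ by \eqref{eq:maps}.

    Let $\ell=\log^5n$. We claim that among any $n+1$ points of $U$ there are two whose difference is within distance $\ell$ of $\Lambda$. Round each point $y$ to a nearest $z\in\ZZ^m$. Then $|\partial\sigma z|=|\partial\sigma(z-y)|=O(\log^3n)$, so Lemma \ref{lem:holes}(i) gives $w\in\ZZ^L$ with $|w|=O(\log^3n)$ and $\partial\sigma z+\partial w=c-c_0$. Two points $y,y'$ give the same column $c$, and for them $\partial\sigma(z-z')=\partial(w'-w)$. Applying $\pi$ and using \eqref{eq:maps}, we find that $z-z'-\kappa(w'-w)\in\Lambda$. Thus $\dist(y-y',\Lambda)=O(\log^4n)$, which proves the claim.

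    We now choose $\phi$ so that, for every $u$ as in the statement,
    \begin{equation}\label{eq:close}
        \dist(\kappa\Pi u,\Lambda)\le2n^{3/5}.
    \end{equation}
    If the covering radius of $\Lambda$ in $U$ is at most $n^{3/5}$, take $\phi=0$. Otherwise, Lemma \ref{lem:transference} gives a functional $\xi$ on $U$ with $\xi(\Lambda)=\ZZ$ and norm $1/h$, where $h\ge\sqrt n$. Let $\mu$ be the covering radius of $\Lambda'=\Lambda\cap\ker\xi$ in $\ker\xi$, and suppose that $\mu>0$. There is a unit vector $y_1\in\ker\xi$ such that $\dist(ty_1,\Lambda')=t$ for all $0\le t\le\mu$, namely the direction of a farthest point of the Voronoi cell of $0$. Let $y_2\in U$ be a unit normal to $\ker\xi$. The points $2\ell(iy_1+jy_2)$, with integers $0\le i\le\mu/(2\ell)$ and $0\le j\le h/(4\ell)$, have pairwise differences at distance at least $2\ell$ from $\Lambda$. By the claim, $\mu h\le8\ell^2n$, so $\mu\le n^{3/5}$. Consequently,
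    \[
        \dist(y,\Lambda)\le h\dist(\xi(y),\ZZ)+n^{3/5}\qquad\text{for all }y\in U.
    \]
    The functional $\xi\kappa$ is integer-valued on $\ZZ^L\cap\ker\partial$. This group is a direct summand of $\ZZ^L$, so there is $\phi\in\ZZ^L$ that agrees with $\xi\kappa$ on $\ker\partial$. Then $\psi=\xi\kappa\Pi$, and so $\eta\le6\sqrt m/h$. Taking $y=\kappa\Pi u$ gives \eqref{eq:close}.

    Finally, $|u-\Pi u|\le4$, so by \eqref{eq:close} there is $z\in\Lambda$ with $\|\kappa u-z\|=O(n^{3/5})$. Put $w=p\partial u+\sigma(\kappa u-z)$. By \eqref{eq:maps}, we have $\partial w=\partial p\partial u+\pi\partial u=\partial u$ and $|w|=O(n^{3/5}\log^2n)$.
\end{proof}

If $\phi$ satisfies Lemma \ref{lem:onefunction}, then so does $-\phi$. The third lemma reduces both theorems to a counting statement, which is needed only when $\eta$ has order $1/n$.

\begin{lemma}\label{lem:reduction}
    Let $k\in\{1,2\}$ and $0<\eps<1$, and put $K=100/\eps$ and $\delta=\eps/(10^5K)$. For every $\gamma\in(0,1)$, the following holds for sufficiently large $n$. Suppose that $L$ has a $k$-weight and that $\phi$ satisfies Lemma \ref{lem:onefunction}. If $0<\eta\le K/n$, suppose also that there is $a\in[-K,0]$ with $k(a+\theta)\in\ZZ$ such that, for every $\beta:V\to[-\frac{2K}{\delta n},\frac{2K}{\delta n}]$, at least $\gamma n^2$ entries $e$ satisfy
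    \begin{equation}\label{eq:many}
        n(\psi(e)-\beta(e))\le a-\beta(V)+\delta.
    \end{equation}
    Then $L$ has a $k$-weight $w$ and a union $T$ of $k$ disjoint partial transversals with $|w-T|\le\eps n$.
\end{lemma}
\begin{proof}
    Suppose first that $0<\eta\le K/n$. Let $\mc X$ be the set of functions $x:L\to[0,1/(\gamma n)]$ with $x(L)=n$. Given $\beta$, spreading weight $n$ evenly over the entries satisfying \eqref{eq:many} gives $x\in\mc X$ with
    \[
        \psi(x)-\sum_{v\in V}\beta(v)(\partial x(v)-1)\le a+\delta.
    \]
    By the minimax theorem, one $x\in\mc X$ satisfies this for all $\beta$. That is,
    \[
        \psi(x)+\frac{2K}{\delta n}|\partial x-V|\le a+\delta.
    \]
    Since $\psi(x)\ge-K$, we have $|\partial x-V|\le\delta n$. The constant function $1/n$ has all line sums $1$ and $\psi$-value $0\ge a$, so after taking a convex combination with it we may assume $|\psi(x)-a|\le\delta$. Now decrease $x$ by a total of at most $\delta n$ so that all line sums are at most $1$. Then $x(L)\ge(1-\delta)n$ and $|\psi(x)-a|\le2\delta K$.

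    Form disjoint hypergraphs $\mc G_1,\mc G_2$ by placing each entry $e$, independently of the others, in $\mc G_1$ with probability $\gamma nx(e)/2$ and in $\mc G_2$ with the same probability. Let $\omega_1=1$ and $\omega_2=n\psi+2K$. By Hoeffding's inequality, with high probability both hypergraphs have maximum degree at most $\gamma n/2+n^{2/3}$ and satisfy $\omega_i(E(\mc G_j))=\gamma n\,\omega_i(x)/2+o(n^2)$. Lemma \ref{lem:nibble} then gives disjoint partial transversals $T_1,T_2$ with
    \[
        |T_j|\ge(1-2\delta)n\qquad\text{and}\qquad|\psi(T_j)-a|\le3\delta K.
    \]
    If instead $\eta=0$ or $\eta>K/n$, the same argument with $x=1/n$ and $\omega_1=\omega_2=1$ gives disjoint partial transversals with $|T_j|\ge(1-2\delta)n$. In all cases, let $T$ be the union of the first $k$ of them.

    Let $w_0$ be a $k$-weight. We have $|\partial(w_0-T)|\le12\delta n$, so Lemma \ref{lem:holes}(i) gives $w_1\in\ZZ^L$ with $|w_1|\le180\delta n$ such that $u_1=w_0-T+w_1$ has $\partial u_1$ equal to a hole. We next choose $w_2\in\ZZ^L$ with $|w_2|\le\eps n/10$ such that $u=u_1+w_2$ satisfies the hypotheses of Lemma \ref{lem:onefunction}. If $\eta=0$, take $w_2=0$. If $\eta>K/n$, apply Lemma \ref{lem:holes}(ii) with a suitable $|\tau|\le1/2$, which gives $|w_2|\le10n/K$. In the remaining case,
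    \[
        \psi(u_1)=\phi(w_0)-k\theta-\psi(T)+\psi(w_1)
    \]
    is within $6\delta K+180\delta K$ of the integer $\phi(w_0)-k(a+\theta)$. Since $\eta\ge1/(2n)$, Lemma \ref{lem:holes}(ii) gives $|w_2|\le8000\delta Kn\le\eps n/10$.

    By Lemma \ref{lem:onefunction}, there is $w_3\in\ZZ^L$ with $\partial w_3=\partial u$ and $|w_3|\le n^{2/3}$. Then $w=T-w_1-w_2+w_3$ satisfies $\partial w=\partial w_0$ and $|w-T|\le\eps n$.
\end{proof}

In the rest of the paper, $\eps<1$ is fixed, $K$ and $\delta$ are as in Lemma \ref{lem:reduction}, and implicit constants depend only on $\eps$.

\subsection{Signed transversals}\label{subsec:transversal}

\begin{proof}[Proof of Theorem \ref{thm:transversals}]
    By Pula's theorem \cite[Theorem 3]{P11}, $L$ has a $1$-weight. Take $\phi$ from Lemma \ref{lem:onefunction}. By Lemma \ref{lem:reduction} with $k=1$, we may assume $0<\eta\le K/n$. Let $d=d(\phi)$ be the integer defined in Section \ref{sec:proofmain}, and put $a=d-\theta$. The proof of Theorem \ref{thm:main} gives a fractional perfect matching $x$ with $\psi(x)=a$, so $|a|\le K$. Replacing $\phi$ by $-\phi$ if necessary, we may assume $a\le0$. Fix $\beta$ as in Lemma \ref{lem:reduction}. It remains to find $\Omega(n^2)$ entries satisfying \eqref{eq:many}.

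    Let $b=b_0+\beta$, and fix $b$-rankings of the three parts. From now on, height means $b$-height. Every lift of an entry $e$ has height $\psi(e)-\beta(e)=O(1/n)$.

    We first show that heights are evenly distributed. Let $\tau\in\RR$. By Lemma \ref{lem:holes}(ii) with $g=0$, followed by the four-entry move in its proof, there is $w\in\ZZ^L$ with $\partial w=c-c_0$ and $|\psi(w)-\tau|\le24\eta$. By \eqref{eq:psi}, $\psi(w)-b_0(c_0)=\phi(w)-b_0(c)$, which is the $b_0$-height of the lift $(c,\phi(w))$. Hence every real number is within $O(1/n)$ of the height of a lifted column. By symmetry, the same holds for rows and for symbols.

    Let $I$ be an interval of length $\ell/n$. For $y\in\RR$, choose a lifted row of height $y+O(1/n)$. The lifted entries through it map the lifted columns with height in $I$ injectively to lifted symbols with height within $O(1/n)$ of $-y-I$. Averaging over $y\in[0,1]$ shows that at most $\ell+O(1)$ lifted columns have height in $I$. Again the same holds for rows and for symbols. Write the height of the lift of rank $i$ over $V_t$ as $(i+\lambda_t(i))/n$. We have shown that $\lambda_t(i')\ge\lambda_t(i)-O(1)$ whenever $i'\ge i$. Since $\lambda_t$ has period $n$, its values lie in an interval of length $O(1)$.

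    Define the \textit{value} of a triple of integers with sum $d$ to be $n$ times its height, which is $d+\lambda_1(i_1)+\lambda_2(i_2)+\lambda_3(i_3)$. The values lie in an interval of length $O(1)$, and by Lemma \ref{lem:family} their average over $\mc T$ is $d-b(V)=a-\beta(V)$. So $\Omega(n)$ triples of $\mc T$ have value at most $a-\beta(V)+\delta/2$. For each $t$, partition $\ZZ_n$ into $O(1)$ classes so that on each class $\lambda_t$ varies by at most $\delta/6$, and the inequality $\rho_t\le d$ holds either everywhere or nowhere. Some product $A_1\times A_2\times A_3$ of classes contains $\Omega(n)$ of these triples modulo $n$. By Lemma \ref{lem:removal}, it contains $\Omega(n^2)$ solutions of $i_1+i_2+i_3\equiv d\pmod n$. Represent each solution by integers with sum $d$. The resulting triples are good and have value at most $a-\beta(V)+\delta$.

    For each such triple, Lemma \ref{lem:dominate} gives a lift of an entry $e$ with ranks $i_t'\le i_t$. Its height is at most the height of the triple, so $e$ satisfies \eqref{eq:many}. The triple has height at most $O(1/n)$ and the lift has height at least $-O(1/n)$. As each $\lambda_t$ varies by $O(1)$, it follows that $0\le i_t-i_t'\le O(1)$ for every $t$. The residues of $i_1',i_2',i_3'$ modulo $n$ are determined by $e$, so each entry arises from $O(1)$ solutions. Hence $\Omega(n^2)$ entries satisfy \eqref{eq:many}, and Lemma \ref{lem:reduction} completes the proof.
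\end{proof}

\subsection{Signed duplexes}\label{subsec:duplex}

For duplexes we need only reach a half-integer, and an averaging argument on a single line takes the place of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:duplex}]
    By \cite[Theorem 3]{P11}, $L$ has a $2$-weight. Take $\phi$ from Lemma \ref{lem:onefunction}. By Lemma \ref{lem:reduction} with $k=2$, we may assume $0<\eta\le K/n$. Replacing $\phi$ by $-\phi$ if necessary, we have $2\theta\equiv\zeta\pmod1$ for some $\zeta\in[0,1/2]$. Put $a=-\zeta/2$, so that $2(a+\theta)\in\ZZ$. Let $\gamma>0$ be sufficiently small in terms of $\eps$, and suppose that for some $\beta$ as in Lemma \ref{lem:reduction} fewer than $\gamma n^2$ entries satisfy \eqref{eq:many}. Then
    \[
        Y(e)=n(\psi(e)-\beta(e))-a+\beta(V)-\delta
    \]
    is $O(1)$ on all entries and positive on all but $\gamma n^2$ of them.

    Let $y(v)$ be the mean of $Y$ on the line $v$. For $v\in V_t$ we have $y(v)=-n\beta(v)+\beta(V_t)-a-\delta$, so $y$ has mean $\zeta/2-\delta$ on each part. Put $Z(e)=2\delta+\sum_{v\in e}y(v)$. Then $Y(e)=n\psi(e)-\zeta+Z(e)$, and so $Y(e)\equiv Z(e)\pmod1$ by \eqref{eq:psi}.

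    Call a line \textit{typical} if $Y$ is positive on all but at most $\sqrt\gamma\,n$ of its entries. At most $\sqrt\gamma\,n$ lines in each part are not typical. Choose a typical line $v$ minimizing $y(v)$, and put $z=3y(v)+2\delta$. Since $-O(\sqrt\gamma)\le y(v)\le1/4-\delta+O(\sqrt\gamma)$, we have $0<z<1$. All but $3\sqrt\gamma\,n$ entries of $v$ have $Y(e)>0$ and three typical lines, and for these entries $Z(e)\ge z$.

    The mean of $Z$ on $v$ is $y(v)+\zeta\le y(v)+1/2$. If more than $2n/3$ entries of $v$ had $Z(e)\ge1$, then this mean would be at least $2/3+z/3-O(\sqrt\gamma)>y(v)+1/2$. Hence at least $n/3-3\sqrt\gamma\,n$ entries of $v$ satisfy $Y(e)>0$ and $z\le Z(e)<1$. For these entries, the congruence gives $Y(e)\ge Z(e)\ge z$. Therefore
    \[
        y(v)\ge\frac z3-O(\sqrt\gamma)=y(v)+\frac{2\delta}3-O(\sqrt\gamma),
    \]
    a contradiction. So the hypothesis of Lemma \ref{lem:reduction} holds, and the theorem follows.
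\end{proof}

\end{document}
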